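\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\brst}{\mathsf{\Omega}}
\newcommand{\Hw}{H_{\rm weak}}
\newcommand{\Hi}{H_{\rm inv}}
\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}\def\cJ{\mathcal{J}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cQ{\mathcal{Q}}
\def\cW{\mathcal{W}}\def\cZ{\mathcal{Z}}
\def\sF{\mathsf{F}}\def\sK{\mathsf{K}}\def\sM{\mathsf{M}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\result}[2]{\medskip\noindent{\bf (#1)} {\it #2}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Surface charges and conserved currents for gauge fields
of arbitrary symmetry type in constant curvature spaces}

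\vspace{1cm}

\begin{minipage}{.9\textwidth}
\textsc{Abstract}. For every covariant linear field theory on a
constant curvature space of dimension $n\geq3$, Lagrangian or not, we
prove that the conservation laws of form degree at most $n-2$ are
freely generated by finitely many linear ones. In (anti-)de Sitter
space we find all the generators, electric and magnetic, for massless
and partially massless fields of arbitrary Young symmetry. We then
show that every conserved current of these fields is equivalent to one
that is at most quadratic, and gauge invariant up to an explicit
finite list of exceptions. The main tool is a projector that realizes
the curvature of each such field as a direct summand of a system of
Maxwell fields.
\end{minipage}
\end{center}

\section*{Introduction}

A conservation law in $n$ spacetime dimensions is a local form $k$
that is closed on-shell, $dk\approx0$. Two of them are equivalent,
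$k\simeq k'$, if $k-k'\approx dl$, and the classes make up the
characteristic cohomology $\Hw(d)$. Degree $n-1$ contains the Noether
currents. The lower degrees contain the charges measured by Gauss
laws, such as those of Abbott and Deser \cite{AD}. A gauge theory has a
second cohomology, $\Hi(d)$, in which $k$ and $l$ are both required to
be gauge invariant. It also detects magnetic fluxes, and its lower
degree classes are the currents of higher form symmetries.

Building on general theorems \cite{BBH,AT}, Barnich, Bouatta and
Grigoriev \cite{BBG} determined $\Hw(d)$ in degrees $\leq n-2$ for
Fronsdal fields in constant curvature spaces (see also \cite{BB}).
Apart from the constants, there is one $n-2$ form for each traceless
Killing tensor. Their representatives depend on the gauge potential.
For $p$-form fields, both cohomologies were computed in these degrees
by Henneaux, Knaepen and Schomblond \cite{HKS} (see also \cite{Ver}),
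who found that they are generated by linear classes.

Since then, the Fronsdal charges and their fermionic analogues have
been obtained in Hamiltonian form \cite{CHHL}, and charges of
interacting higher spin models have been studied, mainly in three and
four dimensions \cite{DMV,SS}. Gauge invariant electric and magnetic
charges, which go back to Penrose \cite{Pen}, are known for the
graviton \cite{grav} and for the partially massless spin 2 field in
four dimensions \cite{HR}. Recent work on the related higher form
symmetries includes \cite{recent}. For mixed symmetry fields, the
global reducibility parameters are known \cite{AGT,AG}. In degree
$n-1$, Anco and Pohjanpelto \cite{AP} have classified the currents
built from massless field strengths in four dimensional flat space,
while Smirnov and Vasiliev \cite{SmV} have constructed currents in
$AdS_4$ that are not gauge invariant. We know of no completeness
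theorem for $\Hi(d)$, or for the currents, of higher spin fields in
$(A)dS_n$, even in the Fronsdal case.

The purpose of this paper is to prove such theorems, and to remove
from \cite{BBG} the restriction to totally symmetric massless fields.

In section 1 we write the $(A)dS$ gauge fields as constrained Maxwell
fields and construct a projector onto the constraint. This is an
instance of the translation principle of representation theory
\cite{Kos,Zuck}.

In section 2 we show that lower degree conservation laws are
polynomials in linear ones. This result, (I), holds for any covariant
linear theory and any value of the curvature. It needs no action, no
irreducibility of the gauge symmetry and no computation of a Cauchy
order. The proof, in appendix A, starts from Verbovetsky's description
of cohomology with coefficients \cite{Ver}.

The linear classes are computed in section 3, which gives result (II).
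Their degrees are those familiar from the relative Lie algebra
cohomology of $SO(n,1)$ \cite{BW}. Section 4 treats the currents and
gives result (III). The required properties of Maxwell fields are
derived in appendix B, and appendix C compares our field equations
with the usual ones.

\section{Higher spin gauge fields as constrained Maxwell fields}

All coefficients are complex. Let $n\geq4$ and let $\g=so(n+1)$ be the
complexified isometry algebra of $(A)dS_n$. Consider a field of spin
$(s_1,s_2,\dots)$ whose gauge parameter has $t$ boxes fewer in row
$p$. It is massless for $t=1$ and partially massless for $t>1$. In the
frame-like approach \cite{BCIV,frame,Sk} it is a $p$-form $\omega$
with values in the irreducible $\g$-module $V$ of highest weight
\begin{equation}
\lambda=(s_1-1,\dots,s_p-1,s_p-t,s_{p+1},\dots).
\end{equation}
Fronsdal fields have $p=1$ and $\lambda=(s-1,s-1)$. We allow any
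finite dimensional irreducible $V$ and assume
\begin{equation}\label{range}
2\leq q\leq n/2,\qquad q\equiv p+1.
\end{equation}
Since the spin is an $so(n-1)$ weight, this leaves out only
$p=(n-1)/2$ in odd dimensions. Formulas are written for commuting
fields. For spinorial $V$, symmetrization over fields is to be graded.

The background $\g$-connection is flat. We expand $\omega$ in a basis
of covariantly constant sections, i.e., of generalized Killing
tensors. The components $\omega^\alpha$ are then ordinary $p$-forms
and the covariant differential is $d$. Let $\iota_i$ and $L_i$ be the
contractions and Lie derivatives along a basis of Killing vectors, and
let $T_i$ be the corresponding matrices in $V$. Indexes are raised with
the invariant metric for which the Casimir operator takes the value
$c_\mu=|\mu+\rho|^2-|\rho|^2$ at highest weight $\mu$, where $\rho$ is
the Weyl vector. The operator
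\begin{equation}\label{X}
X=T^iL_i=d\tau+\tau d,\qquad \tau=T^i\iota_i,
\end{equation}
commutes with $d$, with the Hodge dual $*$ and with the isometries
$L_i+T_i$. The field equations and gauge transformations are
\begin{equation}\label{eom}
R=d\omega,\qquad d{*R}=0,\qquad XR=0,\qquad \delta\omega=d\epsilon .
\end{equation}
Appendix C shows that they are equivalent to the standard unfolded
equations of the field.

A closed and coclosed form will be called a Maxwell field. According
to appendix B.3, the center of $U(\g)$ acts on Maxwell fields as it
does on the trivial module. For any module $N$ with this property, a
theorem of Kostant \cite{Kos} states that a central element $z$
satisfies $\prod_\mu(z-\chi_{\mu+\rho}(z))=0$ on $N\otimes V$. Here
$\chi_{\mu+\rho}$ is the Harish-Chandra character and $\mu$ runs over
the weights of $V$, with multiplicities. On $V$-valued Maxwell fields
the Casimir operator is $(L^i+T^i)(L_i+T_i)=2X+c_\lambda$, so that
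$\prod_\mu(2X+c_\lambda-c_\mu)=0$. The weight $\lambda$ occurs once,
and $c_\mu<c_\lambda$ for all other weights \cite[\S13.4]{Hum}. Hence
\begin{equation}\label{Pi}
\Pi=\prod_{\mu\neq\lambda}\Big(1+\frac{2X}{c_\lambda-c_\mu}\Big)
\equiv1+X\,h(X),
\end{equation}
with $h$ a polynomial, satisfies $X\Pi=0$ on $V$-valued Maxwell
fields. This differential operator therefore projects them onto the
solutions of $XR=0$. Moreover, by \eqref{X},
\begin{equation}\label{hom}
\Pi R=R+d\big(\tau h(X)R\big),\qquad
{*\Pi R}={*R}+d\big(\tau h(X){*R}\big).
\end{equation}

\section{From nonlinear to linear conservation laws}

In this section $n\geq3$, the curvature may vanish, and $\g$ is the
corresponding isometry algebra. We work on a contractible open set.
Local forms are polynomial in the fields and their derivatives, and
depend smoothly on $x$.

Let $\cO$ be the ring of smooth functions and $\cD$ that of
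differential operators. Calligraphic letters denote left
$\cD$-modules. Their tensor products are taken over $\cO$, with
derivatives acting by the Leibniz rule. We write $\Omega^k(\cN)$ for
the $k$-forms with coefficients in $\cN$, and $H^k(\cN)$ for their
cohomology. The linear local functions of an unconstrained field in a
finite dimensional Lorentz module $E$ form a free module $\cJ(E)$. For
any $\cN$, the algebraic Poincar\'e lemma reads \cite[\S2.2]{Ver}
\begin{equation}\label{APL}
H^k(\cJ(E)\otimes\cN)=0\quad(k<n),\qquad
H^n(\cJ(E)\otimes\cN)=E^*\otimes\cN,
\end{equation}
where the last isomorphism is integration by parts.

By a covariant linear theory we mean a finite system of
$\g$-invariant linear differential equations for finitely many tensor
or spinor fields. Its linear local functions, modulo the equations,
form a module $\cM$, which we also call covariant, and
$\Hw(d)=\bigoplus_mH(S^m\cM)$.

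The module $\cM$ consists of the sections of a homogeneous bundle. The
fiber $\sM$ is a finitely generated $\g$-module and a direct sum of
finite dimensional Lorentz modules. Its dual is the space of formal
power series solutions at a point. Because $U(\g)$ is Noetherian,
kernels and cokernels of invariant maps between covariant modules are
again covariant. By homogeneity, exactness of a sequence of such maps
can be checked on formal solutions. An exact sequence splits over
$\cO$, by complete reducibility for the Lorentz algebra, and so remains
exact when tensored with any $\cN$.

In a gauge theory, the linear functions with vanishing gauge variation
form a covariant submodule $\cW\subset\cM$. Gauge transformations
translate the formal solutions along a linear subspace. The invariant
polynomials are thus the polynomials in $\cW$, and
$\Hi(d)=\bigoplus_mH(S^m\cW)$.

In appendix A we prove that, for covariant $\cM$, the space
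$\sK=\bigoplus_{k\leq n-2}H^k(\cM)$ is finite dimensional, and that for
every $\cN$ the wedge product
\begin{equation}\label{Kun}
\sK\otimes H(\cN)\longrightarrow H(\cM\otimes\cN)
\end{equation}
is bijective in degrees $\leq n-2$ and injective in degree $n-1$. Now
take $\cN=\cM^{\otimes(m-1)}$ and use induction on $m$, starting from
$H(\cO)=\C$. The map $\sK^{\otimes m}\to H(\cM^{\otimes m})$ then has
the same two properties. It commutes with permutations, so we may
restrict it to the graded symmetric part. The same applies to $\cW$,
and we obtain:

\result{I}{In any covariant linear theory on a constant curvature
space of dimension $n\geq3$, the linear classes of $\Hw(d)$ of degree
$\leq n-2$ form a finite dimensional space. In degrees $\leq n-2$,
$\Hw(d)$ coincides with the free graded commutative algebra on this
space. The same is true of $\Hi(d)$.}

\section{Surface charges in constant curvature spaces}

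\subsection{Flat space}

In flat space, $\sM$ is a module over the ring $\C[\xi]$ of
polynomials in the momenta. The argument of appendix A identifies the
generators of degree $n-j$, $j\geq2$, with the dual of
$\Ext^j_{\C[\xi]}(\sM,\C[\xi])$, which is supported at zero momentum.
(The group $\Ext^1$ counts degrees of freedom \cite{LP}.)

Suppose that the theory has a master action
$-\frac12\langle\Psi,\brst\Psi\rangle$ with finitely many components,
as in \cite{BBG}. Suppose also that it is proper, in the sense that the
states of ghost numbers $-\frac12,\frac12,\dots$ give a resolution
\eqref{res} of $\cM$. Since $\brst$ is hermitian, the adjoint complex
consists of the states of opposite ghost numbers, and \eqref{adj} gives
\begin{equation}
H^{n-j}(\cM)\cong H^{1/2-j}(\brst),\qquad j\geq2 .
\end{equation}
By (I), the first quantized cohomology in ghost numbers $\leq-3/2$
then freely generates all lower degree conservation laws, including
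the nonlinear ones. For Fronsdal fields only $j=2$ contributes and the
classification of \cite{BBG} is recovered. For mixed symmetry fields,
the relevant reducibility parameters can be found in \cite{AGT}.

\subsection{Curved space}

Let $\cA$ be the module of the system \eqref{eom}. Every closed formal
$p$-form is pure gauge, so $\cW\subset\cA$ is the module of the
equations $dR=0$, $d{*R}=0$, $XR=0$. Let $\cF$ be the module of one
Maxwell $q$-form, and let $\cJ_k$ and $\cZ_k$ be those of an
unconstrained and of a closed $k$-form.

The substitution $R\mapsto\Pi R$ is an idempotent endomorphism of
$\cF\otimes V^*$. Its image is mapped isomorphically onto $\cW$ when
the constraint $XR=0$ is imposed. By appendix B.1, the components
$R^\alpha$ and $*R^\alpha$ form a basis of $H(\cF\otimes V^*)$ in
degrees $\leq n-2$. By \eqref{hom}, the idempotent acts on these
classes as the identity. They are therefore also a basis of $H(\cW)$ in
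these degrees.

To pass to the potentials, note that $(R,\omega)\mapsto R-d\omega$,
with $\omega$ unconstrained, maps onto the closed formal $V$-valued
$q$-forms. This gives the exact sequence
\begin{equation}
0\to\cZ_q\otimes V^*\to\cW\oplus(\cJ_p\otimes V^*)\to\cA\to0 .
\end{equation}
Below degree $n$, the module $\cJ_p$ has no cohomology, while that of
$\cZ_q\otimes V^*$ has the basis $R^\alpha$ by \eqref{closed} and thus
injects into $H(\cW)$. The long exact sequence then shows that the
$*R^\alpha$ form a basis of $H(\cA)$ in degrees $\leq n-2$.

We now allow any finite collection of fields \eqref{eom}. The modules
$\cA$ and $\cW$ become direct sums, and $\alpha$ runs over bases of all
the spaces $V$. By \eqref{range}, a product of two forms $*R^\alpha$
has degree at least $n$. Hence (I) gives:

\result{II}{For any finite collection of $(A)dS$ gauge fields
\eqref{eom}, in form degrees $\leq n-2$, the cohomology $\Hi(d)$ is the
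free graded commutative algebra on the magnetic forms $R^\alpha$ and
the electric forms $*R^\alpha$. In the same degrees, a basis of
$\Hw(d)$ consists of $1$ and the forms $*R^\alpha$.}

Thus each field has exactly $\dim V$ electric charges, in codimension
$p+1$, and all of them have strictly gauge invariant integrands.

\medskip\noindent{\bf Comments:}

(i) The frame-like and metric-like Fronsdal systems differ by
auxiliary fields and algebraically pure gauge fields \cite{BCIV}. The
former do not change $\cA$. The latter add a free module, which does
not contribute below degree $n$. The forms $k_\Lambda$ of \cite{BBG}
and the forms $*R^\alpha$ thus span the same irreducible $\g$-module.
By Schur's lemma,
\begin{equation}
k_\Lambda\simeq\kappa\,\Lambda_{a(s-1),b(s-1)}\,
C^{a(s-1)c,b(s-1)d}\,{*(e_c\wedge e_d)},
\end{equation}
with a constant $\kappa\neq0$ independent of $\Lambda$. Here $C$ is the
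spin $s$ Weyl tensor, $e^a$ is the background frame, and
$\Lambda_{a(s-1),b(s-1)}$ is the rectangular Lorentz component of the
covariantly constant section defined by the Killing tensor.

(ii) The projector produces solutions that carry these charges. Let
$v\in V$, and let $F$ be a Maxwell field on an open set of any
topology. Then $R=\Pi(vF)$ solves the curvature equations. By
\eqref{hom}, its electric and magnetic fluxes are $v$ times those of
$F$.

(iii) In $(A)dS_4$, (II) gives $10+10$ invariant charges for the
graviton and $5+5$ for the partially massless spin 2 field. The latter
count agrees with \cite{HR} and shows that there are no further ones.

\section{Conserved currents for higher spin gauge fields}

Let $p_\alpha$ and $q_\alpha$ be the degrees of $\omega^\alpha$ and
$R^\alpha$. In degree $n-1$ the result is the following.

\result{III}{Every conserved current of a finite collection of $(A)dS$
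gauge fields \eqref{eom} is equivalent to
\begin{equation}\label{cur}
j=c_{\alpha\beta}\,\omega^\alpha\wedge{*R^\beta}
+\sum_\alpha\big(b_\alpha\wedge{*R^\alpha}
-(-1)^{q_\alpha}R^\alpha\wedge a_\alpha\big).
\end{equation}
The constants $c_{\alpha\beta}$ are antisymmetric and vanish unless
$p_\alpha=p_\beta$. The forms $a_\alpha,b_\alpha$ are gauge invariant,
at most linear in the fields, and satisfy
$da_\alpha\approx{*db_\alpha}$. Conversely, every such $j$ is
conserved. Its class determines $c_{\alpha\beta}$, and has a gauge
invariant representative if and only if $c_{\alpha\beta}=0$.}

Conservation follows from $F\wedge{*B}=B\wedge{*F}$ for forms of equal
degree. To prove completeness, consider a current of order $m\geq1$ in
the fields. Its polarization is a closed form
$j\in\Omega^{n-1}(\cA\otimes\cN)$ with $\cN=\cA^{\otimes(m-1)}$.

Replacing the first argument $\omega$ by $\Pi\omega$ gives a current
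that is conserved whenever $d{*d\omega}=0$. On solutions of
\eqref{eom}, this replacement does not change the class. Indeed,
$\Pi\omega-\omega$ is then a closed linear $p$-form, so it equals
$d\epsilon(\omega)$ by (II). Furthermore $j(d\epsilon,\dots)$ is closed
for unconstrained $\epsilon$, and hence exact by \eqref{APL}. We may
therefore use the normal form \eqref{nfA} for Maxwell potentials:
\begin{equation}\label{nf}
j\simeq b_\alpha\wedge{*R^\alpha}-\omega^\alpha\wedge{*db_\alpha},
\qquad b_\alpha\in\Omega^{p_\alpha}(\cN),\qquad d{*db_\alpha}=0 .
\end{equation}
The forms $B_\alpha=db_\alpha$ are Maxwell fields with coefficients in
$\cN$. If $*db=da$ for a $p$-form $b$, then
\begin{equation}\label{parts}
\omega\wedge{*db}\simeq(-1)^qR\wedge a .
\end{equation}

For $m=1$ we have $\cN=\cO$. The ordinary Poincar\'e lemma provides
$a_\alpha$, and \eqref{parts} gives \eqref{cur} with $c=0$.

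For $m\geq3$, appendix B.4 shows that $B_\alpha=0$. By \eqref{Kun} and
(II), $\cN$ has no cohomology in degree $p_\alpha<n/2$. Hence
$b_\alpha$ is exact and $j\simeq0$.

For $m=2$, appendix B.4 shows that $B_\alpha$ is gauge invariant. We
extend it to all $V$-valued Maxwell fields by means of $\Pi$, apply
\eqref{split}, and restrict again. This gives
\begin{equation}
B_\alpha=B^0_\alpha+db'_\alpha,\qquad
{*B_\alpha}={*B^0_\alpha}+da'_\alpha ,
\end{equation}
where $a'_\alpha,b'_\alpha$ are linear and gauge invariant, and
$B^0_\alpha$ is a constant combination of the $R^\beta$ and
$*R^\beta$. Since $B_\alpha$ is exact in $\Omega(\cA)$, (II) excludes
the $*R^\beta$. Thus $B^0_\alpha=f_{\alpha\beta}R^\beta$ and, by (II)
again, $b_\alpha\simeq f_{\alpha\beta}\omega^\beta+b'_\alpha$. We insert
this in \eqref{nf}, apply \eqref{parts} to $b'_\alpha$ and identify the
two arguments. The outcome is \eqref{cur}, with
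$c_{\alpha\beta}=f_{\beta\alpha}-f_{\alpha\beta}$.

Finally, polarize the quadratic part of \eqref{cur} and take the first
argument $\omega_1$ to be closed. Gauge invariant currents then vanish,
trivial ones stay trivial, and \eqref{cur} becomes
$\frac12c_{\alpha\beta}\,\omega_1^\alpha\wedge{*R_2^\beta}$. By
\eqref{closed} with $\cN=\cA$, and by (II), this form is exact only if
$c=0$. This completes the proof of (III).

\medskip\noindent{\bf Comments:}

(i) For a single bosonic field, the currents modulo the gauge
invariant ones form the module $\Lambda^2V^*$. For the graviton in
$(A)dS_4$ it has dimension 45. For a collection of ordinary $p$-forms,
the exceptional currents are those that rotate the forms into each
other, as in flat space \cite{BBH,Kn}.

(ii) Any linear symmetry defines a current \eqref{nf}, and $f$ is the
matrix by which it acts on the surface charges. Suppose that $V$ has an
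invariant symmetric form, used to lower indexes. For an isometry,
$b=(L_i+T_i)\omega$ and $f=T_i$, which is antisymmetric. This current
can therefore be made gauge invariant only if $V$ is trivial, a
statement of Weinberg--Witten type. That an action on generalized
charges obstructs gauge invariant currents was shown by Benedetti,
Casini and Mag\'an \cite{BCM}. By (III), it is the only obstruction for
the currents of the present fields.

\section{Conclusion and perspectives}

The classification of \cite{BBG} has been extended in three
directions. The reduction to a finite dimensional linear problem holds
for every covariant linear theory. In $(A)dS$, that problem has been
solved for massless and partially massless fields of any symmetry type
in the range \eqref{range}, for both the ordinary and the invariant
cohomology. For the same fields, there are no non trivial currents
beyond quadratic order, and the failure of gauge invariance is known
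exactly.

Two questions remain open. First, (III) expresses the invariant
quadratic currents through linear symmetries of Maxwell fields, of
which there are finitely many at each derivative order, but we have not
enumerated these symmetries. Second, the proofs of (II) and (III) use
the semisimplicity of $\g$, and we do not claim them in flat space.
Since cubic vertices that deform the gauge transformations are governed
by characteristic cohomology \cite{BBH}, the results should be useful
for classifying interactions of mixed symmetry fields in $(A)dS$.

\appendix

\section{Factorization of the lower degree cohomology}

Filter $\sM$ by the number of derivatives. Covariant derivatives
commute to leading order, so $\gr\sM$ is a finitely generated graded
$\C[\xi]$-module with a compatible Lorentz action. It has an
equivariant free resolution $\C[\xi]\otimes E_j^*$, $0\leq j\leq n$.
Lift the generators equivariantly to $\sM$, and repeat this for the
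successive kernels with their induced filtrations. The result is a
covariant resolution
\begin{equation}\label{res}
\dots\to\cJ(E_2)\to\cJ(E_1)\to\cJ(E_0)\to\cM\to0
\end{equation}
of length $\leq n$, whose associated graded complex is the original
one. The formal adjoints of its operators define a complex
$\cJ(E_0^*)\to\cJ(E_1^*)\to\cdots$. We denote its cohomology by $\cQ^j$.

The graded fiber of $\cQ^j$ is a subquotient of
$\Ext^j_{\C[\xi]}(\gr\sM,\C[\xi])$, up to $\xi\to-\xi$. The support of
this module has codimension at least $j$, because the localization of
$\C[\xi]$ at a prime of height $r$ has global dimension $r$. The support
is also a Lorentz invariant closed cone. For $n\geq3$, the only
non-empty cones of this kind are $\C^n$, the null cone and the origin.
For $j\geq2$ the support is thus contained in the origin, and $\cQ^j$
has finite rank. Being a flat bundle on a contractible set, it is
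trivial:
\begin{equation}\label{Q}
\cQ^j\cong\cO^{r_j},\qquad r_j<\infty,\qquad j\geq2 .
\end{equation}

Tensoring \eqref{res} with $\cN$ and using \eqref{APL} gives, as in
\cite[\S2.3]{Ver},
\begin{equation}\label{adj}
H^{n-j}(\cM\otimes\cN)=H_j(E_\bullet^*\otimes\cN)
=H_j\big(\Hom_\cD(\cJ(E_\bullet^*),\cN)\big).
\end{equation}
The right hand side is computed by the universal coefficient spectral
sequence $\Ext^i_\cD(\cQ^j,\cN)\Rightarrow H_{j-i}$, whose
differentials map $(i,j)$ to $(i+r,j+r-1)$, $r\geq2$. By the Poincar\'e
lemma for formal power series, the modules $\cJ_k$ form a free
resolution of $\cO$, so that $\Ext^i_\cD(\cO,\cN)=H^i(\cN)$.

Suppose first that $H^i(\cN)=0$ for all $i>0$. By \eqref{Q}, the terms
with $j\geq2$ and $i>0$ vanish. The natural edge map is then an
isomorphism,
\begin{equation}\label{edge}
H^{n-j}(\cM\otimes\cN)\cong\Hom_\cD(\cQ^j,\cN),\qquad j\geq2 .
\end{equation}
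This applies to $\cN=\cO$ and gives $\dim H^{n-j}(\cM)=r_j$. It also
applies to any injective module $\cI$. An element of $H^0(\cI)$ is a
homomorphism $\cO\to\cI$. By naturality of \eqref{edge}, the map
\eqref{Kun} in degree $n-j$ is therefore the composition map
\begin{equation}
\Hom_\cD(\cQ^j,\cO)\otimes\Hom_\cD(\cO,\cI)\to\Hom_\cD(\cQ^j,\cI),
\end{equation}
which is bijective by \eqref{Q}. In degree $n-1$, the source of
\eqref{Kun} vanishes. The claim thus holds for injective modules.

For general $\cN$, choose closed representatives of a basis of $\sK$.
Let $T^k(\cN)$ be the cohomology of the mapping cone of
$\sK\otimes\Omega(\cN)\to\Omega(\cM\otimes\cN)$. The claim is equivalent
to $T^k(\cN)=0$ for $k\leq n-2$, and this is obvious for $k<-1$. Both
complexes are exact functors of $\cN$, because $\cM$ is free over
$\cO$. Embedding $\cN$ in an injective module $\cI$ thus gives an exact
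sequence
\begin{equation}
T^{k-1}(\cI/\cN)\to T^k(\cN)\to T^k(\cI)=0,\qquad k\leq n-2 .
\end{equation}
Induction on $k$, for all modules at once, finishes the proof.

\section{Maxwell fields in (anti-)de Sitter space}

Throughout, $q$ satisfies \eqref{range}, and
$\Delta=dd^\dagger+d^\dagger d$ is the Hodge Laplacian. The flat wave
operator maps the homogeneous polynomials of degree $k+2$ onto those of
degree $k$. Hence $\Delta\beta=\gamma$ can always be solved in formal
power series, with $\beta$ starting two orders later than $\gamma$.

\subsection{Lower degree cohomology}

The formal Poincar\'e lemma gives exact sequences
\begin{equation}\label{seqZ}
0\to\cZ_{k+1}\to\cJ_k\to\cZ_k\to0,\qquad\cZ_0=\cO .
\end{equation}
Let $G_k$ be the closed $k$-form whose components generate $\cZ_k$, and
tensor \eqref{seqZ} with $\cN$. For closed $\eta\in\Omega(\cN)$, the
connecting map sends $G_k\wedge\eta$ to $G_{k+1}\wedge\eta$. By
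\eqref{APL}, it is bijective as long as its target has degree below
$n$. Together with the end of the long exact sequence, this gives the
isomorphisms
\begin{align}
H^l(\cZ_k\otimes\cN)&\cong H^{l-k}(\cN),\qquad l\leq n-1,
\label{closed}\\
H^n(\cZ_k\otimes\cN)&\cong\Omega^{n-k}(\cN)/d\Omega^{n-k-1}(\cN),
\label{top}
\end{align}
both induced by multiplication with $G_k$.

Since $\Delta$ is onto, every formal form is the sum of a closed and a
coclosed one. The map $(F,G)\mapsto G-{*F}$ on pairs of closed formal
forms is therefore onto, and
\begin{equation}\label{seqF}
0\to\cJ_{n-q}\to\cZ_q\oplus\cZ_{n-q}\to\cF\to0
\end{equation}
is exact. By \eqref{APL} and \eqref{closed}, $F$ and $*F$ form a basis
of $H(\cF)$ in degrees $\leq n-2$, as they do in flat space \cite{HKS}.

\subsection{Normal form of currents}

Let $j\in\Omega^{n-1}(\cF\otimes\cN)$ be closed. Lift it through
\eqref{seqF} to $j_1(F)+j_2(G)$, with $F$ and $G$ independent closed
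forms. The differential of the lift is linear in $G-{*F}$ and its
derivatives. After an integration by parts, which only changes the
lift, it equals $B\wedge(G-{*F})$ for some $B\in\Omega^q(\cN)$. Thus
\begin{equation}
dj_1=-F\wedge{*B},\qquad dj_2=B\wedge G .
\end{equation}
By \eqref{top}, $B=db$ and $*B=da$. The forms $j_1+(-1)^qF\wedge a$ and
$j_2-b\wedge G$ are then closed. By \eqref{closed}, they become exact
when $a$ and $b$ are shifted by suitable closed forms. Hence
\begin{equation}
j\simeq b\wedge{*F}-(-1)^qF\wedge a,\qquad da={*db}.
\end{equation}

If $j$ depends on a potential $A$, with $F=dA$ and $d{*F}=0$, we replace
$\cZ_q$ by $\cJ_p$ in \eqref{seqF}. The treatment of $j_2$ is unchanged.
By \eqref{APL}, the equation $dj_1=-dA\wedge{*B}$ implies first
$d{*B}=0$ and then $j_1\simeq-A\wedge{*B}$. In this case
\begin{equation}\label{nfA}
j\simeq b\wedge{*F}-A\wedge{*db},\qquad d{*db}=0 .
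\end{equation}

\subsection{Taylor coefficients}

Let $Y_k$ be the space of flat Maxwell $q$-forms whose coefficients are
homogeneous polynomials of degree $k$. For $2q<n$, it is the irreducible
Lorentz module of highest weight $(k+1,1^{q-1})$. For $2q=n$, it is the
sum of the two modules $(k+1,1,\dots,\pm1)$ \cite{IT}. In the latter case
$\cF$ splits into two chiralities, which we treat separately.

The leading term of a formal Maxwell field belongs to some $Y_k$.
Conversely, let $F\in Y_k$, viewed as a form in normal coordinates, and
let $G$ be its flat dual. Then $F-*^{-1}G=\Delta\beta$ with
$\beta=O(x^{k+3})$. The form
$F-dd^\dagger\beta=*^{-1}G+d^\dagger d\beta$ is a Maxwell field with
leading term $F$. The fiber $\sF$ of $\cF$ thus satisfies
$\gr_k\sF=Y_k^*$. This has four consequences.

(a) An invariant linear differential operator from Maxwell fields to
forms is a constant combination of $F$ and $*F$. Indeed, no component of
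$Y_k$ with $k\geq1$ occurs in the exterior algebra.

(b) A central element $z\in U(\g)$ without constant term annihilates
Maxwell fields. By (a), $zF$ is a constant combination of $F$ and $*F$.
It is also a sum of Lie derivatives of closed forms, and so is exact in
$\Omega(\cF)$. By B.1, it vanishes.

(c) The module $\gr\sF$ is torsion free over the domain
$\C[\xi]/(\xi^2)$. It is generated in degree zero and has irreducible
homogeneous components, so every non-zero graded Lorentz invariant
submodule has finite codimension. If the torsion submodule were
non-zero, all of $\gr\sF$ would thus be torsion. Its support, an
invariant cone smaller than the null cone, would be the origin. This
contradicts $\dim\sF=\infty$.

(d) Each chirality of $\sF$, or $\sF$ itself if $2q<n$, is an
irreducible $\g$-module. As in (c), the quotient by a non-zero submodule
is finite dimensional. By (b), $\g$ acts trivially on it. Since $\sF$
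contains no Lorentz scalar, the quotient vanishes.

\subsection{Symmetries}

We first show that $\Delta$ is injective on $\Omega(\cN)$ in two cases.
If $\cN=\cJ(E)\otimes\cN'$, filter by the number of derivatives in the
first factor. On leading terms, $\Delta$ is multiplication by $\xi^2$, up
to a sign. This is injective on polynomials in $\xi$ with arbitrary
coefficients.

If $\cN$ is a product of $r\geq2$ Maxwell modules, filter by the total
number of derivatives. On leading terms, $\Delta$ is multiplication by
$(\xi_1+\dots+\xi_r)^2$, up to a sign. By (c), each graded factor embeds
in a free $\C[\xi]/(\xi^2)$-module. The graded fiber of $\cN$ thus embeds
in a free module over the tensor product of $r$ such rings. That product
is a domain, in which
$(\sum\xi_k)^2=2\sum_{k<l}\xi_k\cdot\xi_l$ is non-zero.

Injectivity passes to submodules and to extensions. Now $\cW$ embeds,
through $\Pi$, in a sum of Maxwell modules, while $\cA/\cW$ is a sum of
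modules $\cZ_p\subset\cJ_{p-1}$. It follows that a Maxwell field with
coefficients in $\cA^{\otimes r}$ vanishes if $r\geq2$, and has
coefficients in $\cW$ if $r=1$.

Consider next the space $\Sigma$ of Maxwell fields
$B(F)\in\Omega^{q'}(\cF)$, where $q'$ also satisfies \eqref{range}. Let
$B=u\cdot\nabla^kF+\dots$ have derivative order $k$. On-shell,
$\nabla^2\nabla^kF$ has order at most $k$. The part of order $k+1$ in
$\Delta B=0$ therefore reads
\begin{equation}
\xi^a\nabla_au=0,\qquad u\in\Omega^{q'}\otimes\gr_k\cF .
\end{equation}
The symbol of this equation at a non-zero complex covector $\zeta$ is
multiplication by $\zeta\cdot\xi$, which is injective by (c). A linear
system without complex characteristics is of finite type, and its
solutions on a connected set form a finite dimensional space \cite{Sp}.
By induction on $k$, the elements of $\Sigma$ of order $\leq k$ form a
finite dimensional space.

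The algebra $\g$ acts on each of these spaces by
$B\mapsto L_iB(F)-B(L_iF)$. Because $\g$ is semisimple,
$\Sigma=\Sigma^{\g}\oplus\g\Sigma$. The first summand is described by (a).
As for the second, $L_iB(F)=d\iota_iB(F)$ is exact. By B.1, $B(F)$ is a
constant combination of $F$ and $*F$ plus an exact form, so $B(L_iF)$ is
exact too. The same reasoning applies to $*B$, whose degree is also at
most $n-2$. Every $B\in\Sigma$ can thus be written as
\begin{equation}\label{split}
B=B^0+db',\qquad {*B}={*B^0}+da',\qquad a',b'\in\Omega(\cF),
\end{equation}
with the same constant combination $B^0$ of $F$ and $*F$ in both
equations.

\section{Comparison with the unfolded equations}

This appendix serves only to identify \eqref{eom} with the systems in
the literature. The translation principle \cite{Zuck} concerns tensoring
with a finite dimensional irreducible module and then projecting on the
generalized infinitesimal character of that module. It states that this
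operation is an equivalence from the category of modules with the
generalized infinitesimal character of the trivial module to the category
with the new character.

By section 1, the quadratic Casimir operator suffices to perform this
projection on $\sF\otimes V^*$, and the result is the fiber of $\cW$. By
B.3(d), this fiber is irreducible for $2q<n$. For $2q=n$, it is the sum of
two inequivalent irreducible modules, one for each chirality of $R$.

The standard unfolded equations are $d\omega=R(C)$, together with a
covariant constancy condition on zero-forms $C$ \cite{BCIV,Sk,BIS,AG}. We
use the following properties of these systems from the cited works. The
components of $C$ are the generalized Weyl tensor and its independent
on-shell derivatives, and are expressed through $R$ and its derivatives.
Their Lorentz diagrams have at least $\lambda_i+1$ boxes in row $i$ for
all $i\leq q$, as does the Weyl tensor itself, whose shape is
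$(s_1,\dots,s_p,s_p-t+1,s_{p+2},\dots)$. For $2q=n$, neither chirality of
$R$ is set to zero.

Every Lorentz weight $(m_1,m_2,\dots)$ of a $V$-valued $p$-form obeys
\begin{equation}
\sum_{i\leq q}|m_i|\leq p+\sum_{i\leq q}\lambda_i
<\sum_{i\leq q}(\lambda_i+1).
\end{equation}
There is thus no non-zero Lorentz invariant linear map from $C$ to such
forms. In particular $\tau R=0$ and $d^\dagger R=0$. Together with $dR=0$,
this gives $XR=0$. The module of linear functions of $C$ is therefore a
quotient of $\cW$ in which no irreducible summand is killed, so it equals
$\cW$. Both systems then impose the same equations on $d\omega$.

\end{document}
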